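\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title[Levels of stable rationality]{A short proof of the linear bounds for levels of stable rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov, B\"ohning and Graf von Bothmer bounded the level of stable rationality of $V/G$ linearly in the rank, for a large class of generically free representations $V$ of $\SL_n$, $\Sp_{2n}$, $\SO_d$, $\OO_d$ and $G_2$. We give a short proof of their theorem, with the same bounds. It rests on a form of the no-name lemma which allows nontrivial stabilizers.
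\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a generically free representation of a linear algebraic group $G$ over $\CC$. One calls $N$ a \emph{level of stable rationality} for $V/G$ if $V/G\times\PP^N$ is rational. By the no-name lemma \cite{Bo-Ka}, the existence of a level depends only on $G$. For the groups in the table below it is classical, see \cite{Bogo86}. The classical arguments adjoin to $V$ a whole frame of the standard representation $S$, so their levels grow quadratically with the rank. Bogomolov, B\"ohning and Graf von Bothmer \cite{BBB} showed that one vector is usually enough.

\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|}\hline
Group $G$ & $S$ & Classical level & Level $N$\\ \hline\hline
$\SL_n$, $n\ge 1$ & $\CC^n$ & $n^2-1$ & $n$\\ \hline
$\Sp_{2n}$, $n\ge 4$ & $\CC^{2n}$ & $2n^2+n$ & $2n$\\ \hline
$\OO_d$, $d\ge 4$ & $\CC^d$ & $d(d+1)/2$ & $d$\\ \hline
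$\SO_d$, $d\ge 4$ & $\CC^d$ & $d(d+1)/2$ & $d$ \ ($2d$ if $W$ is exceptional)\\ \hline
$G_2$ & $\CC^7$ & $17$ & $7$\\ \hline
\end{tabular}
\medskip
\end{center}

As in \cite{BBB}, an irreducible representation $W$ is an \emph{R-representation} if its stabilizer in general position is finite and acts trivially on $W$. We call $W$ \emph{exceptional} if $G=\SO_{2n}$ and its highest weight is $(c,\dots,c,\pm c)$.

\begin{theorem}\label{tMain}
Let $G$ and $N$ be as in the table, let $W$ be an R-representation of $G$, and let $V$ be a generically free representation with $W$ as a direct summand. Then $V/G\times\PP^N$ is rational.
\end{theorem}

One may take $V=W$ if $W$ is generically free, and $V=W\oplus S$ or $W\oplus S^\vee$ in any case, because a finite group acting faithfully acts generically freely. This gives the main theorem of \cite{BBB}.

We start as \cite{BBB} does: we add $S$ to $W$ and pass to the stabilizer of a vector or a line in $S$. From \cite{BBB,BBB10} we also take the idea of filtering $W$ under that stabilizer, and of inducting on $d$ for orthogonal groups. In those papers one then looks for a quotient of $W$ which is generically free for the smaller group, at least modulo the centre. Most of the length of \cite{BBB} is spent on representations for which the obvious quotient fails.

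We do not insist on generic freeness. Suppose that a summand $A$ of $W$ has a reductive stabilizer $\Gamma$ in general position. Any module $R$ which occurs in the rest of $W$ \emph{as a $\Gamma$-module} can be split off birationally, and $W$ becomes a tower of bundles over $A\oplus R$. For scalar $\Gamma$ this does the work of the Severi--Brauer method of \cite{BBB10}. We choose $R$ so that the group reduces to a triangular one. That property passes to all towers, whatever their stabilizers, and it implies rationality by a lemma of Miyata \cite{Miy}.

As a result, $\SL_n$ needs an induction only for $\Lambda^3\CC^n$, and $\Sp_{2n}$ needs none. The orthogonal groups are covered by one computation with a highest weight vector, with no information about stabilizers; in particular the appendix of \cite{BBB} is not needed. We use no result of \cite{BBB} or \cite{BBB10}. Like those papers, we do use the classical table of stabilizers in general position, but only in types $A$ and $C$ (Theorem \ref{tTable}).

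Section \ref{sTools} contains the general lemmas, and Section \ref{sVector} the part of the argument common to $\SL_n$ and $\Sp_{2n}$. Sections \ref{sSL}--\ref{sG2} treat the groups in turn.

\section{Triangular varieties and the no-name lemma}\label{sTools}

Varieties are irreducible, and $X/G$ is any model of $\CC(X)^G$. Bundles need only be defined over a dense invariant open subset. We write $kM$ for the sum of $k$ copies of a module $M$. An $H$-stable subvariety $Y\subset X$ is a \emph{$(G,H)$-section} if $G\times_HY\to X$ is birational; then $X/G=Y/H$. Sections arise as fibres of equivariant rational maps $X\dashrightarrow G/H$.

\begin{definition}
A $G$-variety is a \emph{tower over $X$} if it is obtained from $X$ by finitely many steps of two kinds: passing to a $G$-birational variety, and passing from $X'$ to a $G$-stable affine subbundle of $X'\times M$, for some $G$-module $M$.

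A group is \emph{triangular} if each of its modules has a stable complete flag. A $G$-variety is \emph{($G$-)triangular} if, for some triangular subgroup $H$, it has a $(G,H)$-section which is a tower over a point.
\end{definition}

Connected solvable groups and finite abelian groups are triangular. A module is a tower over each of its quotient modules.

\begin{lemma}\label{lTriangular}
\begin{itemize}
\item[(1)] A $G$-variety with an $H$-triangular $(G,H)$-section is $G$-triangular.
\item[(2)] A tower over a triangular variety is triangular.
\item[(3)] If $X$ is triangular, then $X/G$ is rational.
\end{itemize}
\end{lemma}

\begin{proof}
A section of a section is a section, and the restriction of a tower to a section of its base is a section of the tower. This gives (1) and (2).

For (3), we may assume that $G$ is triangular and $X$ is a tower over a point. Projecting an affine subbundle of $X'\times M$ along a stable complete flag of $M$, we refine the tower into steps of relative dimension one. Each step is a field extension $K\subset K(t)$ in which $G$ preserves $K$ and $K[t]$. Miyata's lemma \cite{Miy} says that in this situation $K(t)^G=K^G(p)$ for some $p\in K[t]^G$. Thus $\CC(X)^G$ is purely transcendental.
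\end{proof}

The next lemma is a variant of known facts on covariants, compare \cite{Pan,Dom}.

\begin{lemma}\label{lNoName}
Let $E$ be a $G$-vector bundle on $X$, and suppose that $G_x$ is reductive for general $x\in X$.
\begin{itemize}
\item[(1)] Every $G$-subbundle $F\subset E$ has a $G$-stable complement.
\item[(2)] Let $R$ be a $G$-module which embeds in $E_x$ as a $G_x$-module for general $x$. Then $X\times R$ is a direct summand of $E$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1) we seek an invariant rational section of $\mathcal H=\Hom(E,F)$ which is invertible on $F$. For (2) it then suffices to find one of $\mathcal H=\Hom(R,E)$ which is injective. Both conditions are open, and for general $x$ they are met by a vector of $\mathcal H_x^{G_x}$. The last property of $x$ is constructible, so after shrinking $X$ it holds at all geometric points.

By Rosenlicht's theorem we may assume that $X\to X/G$ is a geometric quotient. Put $K=\CC(X)^G$, and let $\mathcal V$ be the $K$-vector space of invariant sections of $\mathcal H$ over the generic fibre. Over $\bar K$ this fibre is the orbit of one point $x$, so evaluation identifies $\mathcal V\otimes_K\bar K$ with $\mathcal H_x^{G_x}$. As $K$ is infinite, $\mathcal V$ is Zariski dense in this space. Hence some element of $\mathcal V$ meets the open condition.
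\end{proof}

If $X$ is generically free, (2) shows that $E$ is trivial, with $G$ acting trivially on the fibre. This is the usual no-name lemma.

In the situation of (2) we say that \emph{$E$ contains $R$}. In our applications $X$ is a module and $E$ is a subbundle of some $X\times M$. Then $E\simeq E'\times R$ is a tower over $X\oplus R$, so \emph{$E$ is triangular as soon as $X\oplus R$ or $R$ is}. The basic triangular modules come from the classical construction of a flag from a cyclic vector.

\begin{lemma}\label{lCyclic}
The $\SL_m$-modules $\mathfrak{sl}_m\oplus\CC^m$ and $\mathfrak{sl}_m\oplus(\CC^m)^\vee$, and the $\Sp_{2m}$-modules $\mathfrak{sp}_{2m}\oplus\CC^{2m}$ and $\Lambda^2_0\CC^{2m}\oplus\CC^{2m}$, are triangular.
\end{lemma}

\begin{proof}
View a point as a pair $(x,v)$ of an endomorphism and a vector; here $\Lambda_0^2\CC^{2m}$ consists of the traceless self-adjoint endomorphisms. Send $(x,v)$ to the flag of subspaces $F_i=\mathrm{span}(v,xv,\dots,x^{i-1}v)$. The fibre over a flag is open in the linear space given by $v\in F_1$ and $xF_i\subset F_{i+1}$. So it suffices to see that the general flag lies in one orbit with connected solvable stabilizer.

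For $\SL_m$ this is clear. For self-adjoint $x$ one has $\langle x^iv,x^jv\rangle=0$, and we use the isotropic flag $F_1\subset\dots\subset F_m$. It is complete for general $(x,v)$, since $x$ has $m$ distinct eigenvalues.

For $\mathfrak{sp}_{2m}$, the general flag is complete with all $F_{2i}$ nondegenerate. An example, in a symplectic basis, is $v=e_1$, $xe_i=f_i$, $xf_i=e_{i-1}+e_{i+1}$, where $e_0=e_{m+1}=0$. Such flags form one orbit, whose stabilizer is a product of Borel subgroups of $\SL_2$.
\end{proof}

We shall prove in Theorems \ref{tSL}, \ref{tSp}, \ref{tO} and \ref{tG2} that $W\oplus S'$ is triangular, where $S'$ is $S$ or $S^\vee$, or $2S$ if $W$ is exceptional. This implies Theorem \ref{tMain}. Indeed, $V\oplus S'$ is a tower over $W\oplus S'$, so its quotient is rational. By the no-name lemma, that quotient is birational to $V/G\times\PP^N$.

\section{Restriction to the stabilizer of a vector}\label{sVector}

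Let $L$ be $\SL_m$ with $m\ge2$, or $\Sp_{2m}$ with $m\ge 3$, and let $\fl$ be its Lie algebra. Call an irreducible $L$-module \emph{small} if it or its dual is in the following list, and \emph{large} otherwise:
\begin{align*}
\SL_m:&\quad \CC,\ \CC^m,\ \Lambda^2\CC^m,\ \Sym^2\CC^m,\ \mathfrak{sl}_m,\ \Sym^3\CC^2,\ \Lambda^3\CC^m\ (6\le m\le 8);\\
\Sp_{2m}:&\quad \CC,\ \CC^{2m},\ \Lambda_0^2\CC^{2m},\ \mathfrak{sp}_{2m},\ \Lambda^3_0\CC^6 .
\end{align*}
We quote the following classification.

\begin{theorem}\label{tTable}
A large module has finite stabilizer $\Gamma$ in general position, and hence dimension at least $\dim L$. The R-representations of $L$ are exactly the large modules other than $\Lambda_0^4\CC^8$ for $\Sp_8$ and, for $\SL_m$, the modules
\begin{equation}\label{eFive}
\Sym^4\CC^2,\quad \Sym^3\CC^3,\quad \Sigma^{2,2}\CC^4,\quad \Lambda^4\CC^8,\quad \Lambda^3\CC^9
\end{equation}
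and their duals. In the cases \eqref{eFive}, $\Gamma$ acts irreducibly on $\CC^m$.
\end{theorem}

The first two assertions are in the tables of \cite{Po-Vi}, see also \cite{GG}. The last comes from the known normal forms. In each case these are fixed by a finite Heisenberg group acting irreducibly on $\CC^m$. For the first three modules they are the pencil spanned by $x^4+y^4$ and $x^2y^2$, the Hesse pencil, and the diagonal forms in $\Sigma^{2,2}\CC^4=\Sym^2_0\CC^6$. For the other two see \cite[Proposition 6.3]{BBFM} and \cite[\S3.1]{GS}.

Now let $G$ be $\SL_n$ or $\Sp_{2n}$, with $n=m+1$. The stabilizer of a nonzero vector of $S$ is $P=L\ltimes U$. An element $z\in\mathfrak g$ commuting with $L$ grades the Lie algebra of $U$ as $\fu_1\oplus\fu_2$, where
\[
\fu_1=(\CC^m)^\vee,\ \fu_2=0\quad\text{for }\SL_n,\qquad
\fu_1=\CC^{2m},\ \fu_2=\CC\quad\text{for }\Sp_{2n}.
\]
We put $\fu_j=0$ for $j\ge3$. A nontrivial irreducible $G$-module $W$ splits into eigenspaces of $z$,
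\[
W=Q_0\oplus Q_1\oplus Q_2\oplus\cdots,\qquad \fu_iQ_j\subset Q_{i+j}.
\]
The $L$-module $A:=Q_0$ is irreducible and generates $W$ under $U$. So $Q_1$ is a quotient of $\fu_1\otimes A$, and $A\subset\fu_1^\vee\otimes B$ for each irreducible summand $B$ of $Q_1$. It follows that
\begin{equation}\label{eNotStandard}
\text{if $A$ is large, then no such $B$ is trivial, $\fu_1$ or $\fu_1^\vee$.}
\end{equation}
From now on $a$ denotes a general point of $A$, and $\Gamma$ its stabilizer in $L$.

\begin{proposition}\label{pSection}
Suppose that $\Gamma$ is reductive. Then $a\notin\fl a$, and there are $L$-subbundles $E_j\subset A\times Q_j$, $j\ge1$, such that
\[
(E_j)_a\oplus\fu_j\simeq Q_j\quad\text{as $\Gamma$-modules},
\]
and $E=\bigoplus_{j\ge1}E_j$ is a $(P,L)$-section of $W$. In particular, $W\oplus S$ is $G$-triangular if $E$ is $L$-triangular.
\end{proposition}

\begin{proof}
Popov's criterion \cite{Po70} says that the general orbit in a module of a semisimple group is closed if the stabilizer in general position is reductive. So $La$ is closed. This gives $a\notin\fl a$, for otherwise $0$ would be in the closure of $La$.

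Next we show that $ua\ne0$ for $0\neq u\in\fu_j$. As $L$ is transitive on $\PP(\fu_j)$, we may assume that $u$ is a root vector. The opposite root vector $u^-$ lowers degrees, so $u^-a=0$. If also $ua=0$, then $a$ is killed by $[u,u^-]=cz+h$, where $h\in\fl$. Here $c\ne0$, because the root does not vanish on $z$. Now $z$ acts on $A$ by its lowest eigenvalue on $W$, which is negative. Hence $a\in\fl a$, a contradiction.

By Lemma \ref{lNoName}(1), the subbundle of $A\times Q_j$ with fibres $\fu_ja\simeq\fu_j$ has an $L$-stable complement $E_j$. A general point of $W$ is moved into $E$ by exactly one element $\exp(u_1+u_2)$ of $U$: the condition in degree $1$ determines $u_1$, and then the condition in degree $2$ determines $u_2$. Thus $E$ is a $(P,L)$-section of $W$. Finally, $W$ is a $(G,P)$-section of $W\oplus S$.
\end{proof}

\section{The case of $\SL_n$}\label{sSL}

\begin{theorem}\label{tSL}
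If $W$ is an R-representation of $\SL_n$, then $W\oplus\CC^n$ or $W\oplus(\CC^n)^\vee$ is triangular.
\end{theorem}

For $n\le2$ the stabilizer of a vector is unipotent, and there is nothing to prove. Let $n\ge3$ and write $\fu=\fu_1$. Let $W=\Sigma^\lambda\CC^n$ have highest weight $c_1\omega_1+\dots+c_m\omega_m$. By the branching rule \cite[Chapter 8]{G-W}, $Q_j$ is the sum of the $\Sigma^\mu\CC^m$ with
\[
\lambda_1\ge\mu_1\ge\lambda_2\ge\dots\ge\mu_m\ge\lambda_n,\qquad \textstyle\sum\mu_i=\lambda_1+\dots+\lambda_m-j .
\]
Thus $A$ has highest weight $c_1\omega_1+\dots+c_{m-1}\omega_{m-1}$, and $Q_1$ has one irreducible summand for each nonzero $c_i$. Using the automorphism $g\mapsto(g^t)^{-1}$, we are free to replace $W$ by $W^\vee$. This reverses the sequence $(c_1,\dots,c_m)$.

\begin{lemma}\label{lCopies}
Let $A$ be large. Then $Q_1$ contains $2\fu$ as a $\Gamma$-module, and it contains $4\fu$ if $W=\Lambda^3\CC^n$. If $W\ne\Lambda^3\CC^n$, then
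\begin{equation}\label{eDim}
\dim W-\dim A\ \ge\ \tbinom{m+1}{2}+1\ =\ 2m+\tbinom{m-1}{2}.
\end{equation}
\end{lemma}

\begin{proof}
We first check \eqref{eDim}, together with $\dim Q_1\ge2m$. By \eqref{eNotStandard} and Theorem \ref{tTable}, each summand of $Q_1$ has dimension at least $\max(m+1,\binom m2)$. This suffices if $Q_1$ is reducible. Otherwise the highest weight of $W$ is $c\omega_k$ with $k<m$.

If $c\ge2$, then $Q_2\ne0$ and $Q_1$ is not an exterior power. Hence $\dim Q_1\ge\binom{m+1}2$, which suffices; for $m=2$ note that $\dim Q_1=c\ge4$. If $c=1$, then $3\le k\le m-3$, $m\ge8$ and $Q_1=\Lambda^{k-1}\CC^m$. For $k\ge4$ we get $\dim Q_1\ge\binom m3>\binom{m+1}2$. For $k=3$ we have $m\ge9$ and $\dim Q_1=\binom m2\ge4m$.

If $\Gamma$ is scalar, it acts on $\fu$ and on $Q_1$ by the same character, and these dimensions give the result. Otherwise $A$ or its dual is in \eqref{eFive}, and $\fu$ is an irreducible $\Gamma$-module. Since $A\subset\Hom(\fu,Q_1)$ and $L\cdot A^\Gamma$ is dense in $A$, the multiplicity of $\fu$ in $Q_1$ is
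\[
\dim\Hom_\Gamma(\fu,Q_1)\ \ge\ \dim A^\Gamma\ \ge\ \dim A-\dim L .
\]
In the five cases the right hand side is $2,2,5,7,4$.
\end{proof}

\begin{proposition}\label{pLarge}
If $A$ is large, then $W\oplus\CC^n$ is triangular.
\end{proposition}

\begin{proof}
Suppose first that $W\neq\Lambda^3\CC^n$. By Lemma \ref{lCopies}, $E$ contains $\fu$, and so $E$ is a vector bundle of rank at least $\binom{m-1}2$ over $X=A\oplus\fu$. As $\Gamma$ is finite, $X$ is generically free. Let $\mathcal F$ be the variety of triples $(a,u,F_\bullet)$, where $F_\bullet$ is a complete flag of $\fu$ and $u\in F_1$. It is triangular, as one sees by fixing the flag. It is also birational to the flag bundle of the bundle $\fu/\CC u$ on $X$. By the no-name lemma, $\mathcal F$ is $L$-birational to $X\times\CC^{\binom{m-1}2}$, and $E$ is $L$-birational to the product of $\mathcal F$ with an affine space. So $E$ is triangular.

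Now let $W=\Lambda^3\CC^n$, so that $m\ge9$. Then $E$ contains $3\fu$, and it suffices to show that the $\SL_m$-module
\[
Y_m=\Lambda^3\CC^m\oplus3(\CC^m)^\vee
\]
is triangular. For $m\ge10$, the base of the bundle $Y_m\to\Lambda^3\CC^m\oplus(\CC^m)^\vee$ is generically free, so the bundle contains $\CC^m$. Hence $Y_m$ is a tower over $\Lambda^3\CC^m\oplus\CC^m$, which we have just seen to be triangular if $Y_{m-1}$ is. This reduces us to $Y_9$.

For a general point $(\tau,\xi_1,\xi_2,\xi_3)$ of $Y_m$, $m\ge 6$, the three vectors $\tau(\xi_i,\xi_j,\cdot)$ span a complement to $\bigcap\ker\xi_i$. Fixing this complement and the $\xi_i$, we obtain the $(\SL_m,\SL_{m-3})$-section
\[
\Lambda^3\CC^{m-3}\oplus3\Lambda^2\CC^{m-3}\oplus\CC .
\]
For $m=6$ the section has the quotient $2(\CC^3)^\vee$. This is triangular, since two vectors give a complete flag. For $m=9$, a general element of $\Lambda^3\CC^6$ has stabilizer $\SL_3\times\SL_3$, and contraction with it embeds $(\CC^6)^\vee$ in $\Lambda^2\CC^6$. So the section is a tower over $Y_6$.
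\end{proof}

\begin{proof}[Proof of Theorem \ref{tSL}]
Suppose that the highest weight is $c\omega_k$. We may assume $k\le n/2$. Then $A$ is small only if $W$ is small or is one of the last four modules in \eqref{eFive}. None of these is an R-representation, so Proposition \ref{pLarge} applies.

We may therefore assume that at least two of the $c_i$ are nonzero, and that both $(c_1,\dots,c_{m-1})$ and $(c_2,\dots,c_m)$ define small $L$-modules. If one of these two sequences has two nonzero entries, it defines $\mathfrak{sl}_m$. Otherwise only $c_1$ and $c_m$ are nonzero, and we may assume $c_1\ge2$ because $W$ is not adjoint. Up to duality, this leaves two cases.

\emph{Case 1: $A$ is $\mathfrak{sl}_m$ or $\Sym^3\CC^2$.} Then $\Gamma$ lies in a maximal torus. The weights of $\fu$ are minuscule, so they occur in every $L$-module with the central character of $\fu$, and in particular in each summand of $Q_1$. As $Q_1$ is reducible, $E$ contains $\fu$. Now $\mathfrak{sl}_m\oplus\fu$ is triangular by Lemma \ref{lCyclic}, and for $m=2$ so is $\fu$ itself.

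\emph{Case 2: $A=\Sym^2\CC^m$, $m\ge3$, and $c_m\neq0$.} Then $\Gamma=\SO_m$ and we can write $\lambda=(2,0,\dots,0,-c_m)$. By the branching rule, $W/A$ contains $\fu\oplus\mathfrak{sl}_m\oplus\CC^m$. Hence $E$ contains the triangular module $\mathfrak{sl}_m\oplus\CC^m$.
\end{proof}

\section{The case of the symplectic group}\label{sSp}

Let $W$ have highest weight $(\lambda_1,\dots,\lambda_n)$, and put $c=\lambda_1$. Then $A$ has highest weight $(\lambda_2,\dots,\lambda_n)$, and the degrees in $W$ run from $0$ to $2c$. We need two facts.
\begin{itemize}
\item[(i)] $Q_j\simeq Q_{2c-j}$ as $L$-modules, because $z$ lies in an $\mathfrak{sl}_2$ commuting with $L$. In particular, if $c\ge2$ and $\Gamma$ is reductive, then $E_{2c-1}$ is the whole of $A\times Q_{2c-1}\simeq A\times Q_1$.
\item[(ii)] If $\lambda_1>\lambda_2$, then $Q_1=\fu_1\otimes A$. Indeed, $W$ is the quotient of the generalized Verma module on $A$ by the submodule generated by a singular vector of degree $\lambda_1-\lambda_2+1$, see \cite[\S21.4]{Hum}.
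\end{itemize}

\begin{theorem}\label{tSp}
If $n\ge4$ and $W$ is an R-representation of $\Sp_{2n}$, then $W\oplus\CC^{2n}$ is triangular.
\end{theorem}

\begin{proof}
\emph{Case 1: $A$ is large.} As a $\Gamma$-module, $Q_{2c}\simeq A$ contains $\fl a\oplus\CC a\simeq\fl\oplus\fu_2$. So $\bigoplus_{j\ge2}E_j$ contains $\fl$, and $E$ is a tower over the bundle $E_1\times\fl$ on $A\oplus\fl$. The stabilizer in general position of $A\oplus\fl$ is $\Gamma\cap\{\pm1\}$. It acts on $E_1$ and on $\fu_1$ by the same character. By \eqref{eNotStandard} and Theorem \ref{tTable} we have $\dim Q_1\ge 2m^2-m-1\ge4m$, so $E_1$ has rank at least $2m$. Therefore $E_1\times\fl$ contains $\fu_1$, and is a tower over the triangular module $\fl\oplus\fu_1$.

\emph{Case 2: $A$ is small and not $\CC^{2m}$.} Then $\Gamma$ is reductive. We show that $E$ is a tower over one of the two symplectic modules of Lemma \ref{lCyclic}. By Theorem \ref{tTable}, $c\ge2$ unless $W=\Lambda^3_0\CC^{2n}$.
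\begin{itemize}
\item If $A=\CC$, then $W=\Sym^c\CC^{2n}$ and $Q_2=\fl\oplus\CC$. So $E_2$ contains $\fl$, and $E_{2c-1}$ contains $\fu_1$ by (i).
\item If $A$ is $\fl$ or $\Lambda^2_0\CC^{2m}$ and $c\ge2$, then $E_{2c-1}$ contains $\fu_1$ by (i).
\item If $W=\Lambda^3_0\CC^{2n}$, then $A=\Lambda_0^2\CC^{2m}$, $Q_1=\Lambda^3\CC^{2m}$ and $\Gamma=\SL_2^m$. Write $\CC^{2m}=\bigoplus R_i$ with $R_i=\CC^2$. Then $Q_1$ contains $\bigoplus_{i\ne j}R_i\otimes\Lambda^2R_j\simeq(m-1)\fu_1$. As $m\ge3$, $E_1$ contains $\fu_1$.
\item If $A=\Lambda_0^3\CC^6$, then $Q_1=\fu_1\otimes A$ by (ii). The group $\Gamma=\SL_3$ fixes the two trivectors $e_1\wedge e_2\wedge e_3$ and $f_1\wedge f_2\wedge f_3$ in $A$, so $E_1$ contains $\fu_1$. Since $\Lambda^2_0\CC^6$ is a summand of $\fu_1\otimes A$, it is contained in $E_{2c-1}$.
\end{itemize}

\emph{Case 3: $A=\CC^{2m}$.} Here $\Gamma$ is not reductive, and we give a section directly. We have $c\ge2$. By (ii), the quotient $P$-module $X=W/\bigoplus_{j\ge2}Q_j$ consists of pairs $(a,b)$ with $b\in\mathrm{End}(\CC^{2m})$. An element $u\in\fu_1$ acts by $b\mapsto b+\langle a,\cdot\rangle u$, and $U_2=\exp\fu_2$ acts trivially.

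The vectors $a$ and $b(a)$ are $U$-invariant, and in general they span a hyperbolic plane. So $L$ can be used to arrange $a=e_1$ and $b(a)\in\CC f_1$. After that, $U/U_2$ acts simply transitively on the values of $b(f_1)$. Thus the equations
\[
a=e_1,\qquad b(e_1)\in\CC f_1,\qquad b(f_1)=0
\]
define a $(P,\Sp_{2m-2}\times U_2)$-section of $X$. It is the module $\CC\oplus\Hom(\CC^{2m-2},\CC^{2m})$, which has the summand $\mathfrak{sp}_{2m-2}\oplus\CC^{2m-2}$. By Lemma \ref{lCyclic} it is triangular; the factor $U_2$ is simply added to the triangular subgroup. Hence $X$ and $W$ are $P$-triangular.
\end{proof}

\section{The case of orthogonal groups}\label{sO}

Let $G$ be $\OO_d$ or $\SO_d$, with $d\ge4$, and fix an orthonormal basis $e_1,\dots,e_d$. Let $G_k\subset G$ be the subgroup preserving each of the lines $\CC e_{k+1},\dots,\CC e_d$. Then $G_d=G$, and $G_1$ is a finite abelian group. For $k<d$, the group $G_k$ is the product of $\OO_k$ and an elementary abelian $2$-group, so all its modules are self-dual.

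We call the twists of $\CC^k$ by characters the \emph{standard} $G_k$-modules. The line $\CC e_k$ is a $(G_k,G_{k-1})$-section in each of them. The complement $\fp$ of $\mathfrak{so}_{k-1}$ in $\mathfrak{so}_k$ is a standard $G_{k-1}$-module.

For a weight $\mu=\sum\mu_i\epsilon_i$ of $\SO_k$ put $|\mu|=\sum|\mu_i|$. For an irreducible $G_k$-module $W$, let $|W|$ be the maximum of $|\mu|$ over the weights of $W$. It is attained at the highest weight of every irreducible $\SO_k$-summand. The modules with $|W|=0$ are characters, and those with $|W|=1$ are standard. So an R-representation of $G$ has $|W|\ge2$, and nothing more about it will be used.

\begin{theorem}\label{tO}
Let $W$ be an irreducible $G$-module with $|W|\ge2$. Then $W\oplus\CC^d$ is triangular if $W$ is not exceptional, and $W\oplus2\CC^d$ is triangular in any case.
\end{theorem}

\begin{lemma}\label{lWeights}
Let $3\le k<d$. Let $M$ be a standard $G_k$-module, and let $A$, $B$ be irreducible $G_k$-modules with $2\le|A|\le|B|$. If there is a nonzero equivariant map $M\otimes A\to B$, written $s\otimes a\mapsto sa$, then $A\oplus B$ is a tower over $A\oplus M$.
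\end{lemma}

\begin{proof}
It suffices to find one $a\in A$ for which $s\mapsto sa$ is injective. For then the transposed map $B\to M$ is surjective for general $a$, and it makes $A\oplus B$ an affine bundle over $A\oplus M$.

Let $v\in A$ be a highest weight vector for $\SO_k$, of weight $\mu$, and let $Z=\{s\in M\mid sv=0\}$. Both $Z$ and $Mv$ are stable under the Borel subgroup, and $Mv\ne0$ because $A$ is irreducible. So $Mv$ contains a highest weight vector $sv$ of $B$, where $s$ has some weight $\epsilon$. Since $\mu+\epsilon$ is dominant and $|\mu+\epsilon|=|B|\ge|\mu|$, the weight $\epsilon$ is one of $\epsilon_1,\dots,\epsilon_r,0$ if $k=2r+1$, and one of $\epsilon_1,\dots,\epsilon_r,-\epsilon_r$ if $k=2r$. A Borel-stable subspace of $M$ which is not isotropic contains all these weight spaces. As $s\notin Z$, it follows that $Z$ is isotropic.

Choose $w\in G_k$ inverting the maximal torus. The weights of $wZ$ are opposite to those of $Z$, so $Z\cap wZ=0$. The spaces $Mv$ and $M(wv)$ have no weight in common, because $|2\mu|\ge4$. Hence for $a=v+wv$ the kernel of $s\mapsto sa$ is $Z\cap wZ=0$.
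\end{proof}

\begin{proposition}\label{pO}
Let $3\le k\le d$, and let $W$ be an irreducible $G_k$-module with $|W|\ge2$, or with $|W|\ge1$ if $k=3$. If $k=d$, assume that $W$ is not exceptional. Then $W$ is $G_{k-1}$-triangular. Consequently $W\oplus M$ is $G_k$-triangular for every standard module $M$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by means of the section $W\oplus\CC e_k$. We prove the first by induction on $k$. If $k=3$, then $W$ has the weights $\pm\epsilon_1$, so it has a standard summand for the subgroup $G_{k-1}$. That summand is triangular, since it has a linear section for the abelian group $G_1$.

Let $k\ge4$. Then $W$ is reducible under $G_{k-1}$. Indeed, if $G_k=\SO_d$ with $d$ even, then $G_{k-1}=\SO_{d-1}\times\{\pm1\}$, and by the branching rule \cite[Chapter 8]{G-W} only exceptional modules stay irreducible. In all other cases $G_{k-1}$ has a central involution acting as $-1$ on $\fp$. It cannot act on $W$ as a scalar, because $\fp$ generates $\mathfrak{so}_k$.

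Write $W=B\oplus B'$ under $G_{k-1}$, with $B$ irreducible and $|B|$ maximal. Let $\lambda$ be a highest weight of $W$. Restricting $\lambda$ to $\SO_{k-1}$, we see that $|B|\ge2$, unless $k=4$ and $\lambda=(1,\pm1)$. In that case $W$ is a sum of at least two standard $G_3$-modules, and is triangular by the case $k=3$.

So let $|B|\ge2$. Since $W$ is irreducible under $G_k$, the nonzero subspace $B'$ is not stable under $\fp$. Hence there are an irreducible summand $A\subset B'$ and a nonzero map $\fp\otimes A\to B$. Then $|B|-1\le|A|\le|B|$. If $|A|=1$, then $A$ is standard, and $B\oplus A$ is triangular by induction. If $|A|\ge2$, then by Lemma \ref{lWeights} $A\oplus B$ is a tower over $A\oplus\fp$, which is triangular by induction. In both cases $W$ is triangular, being a tower over $A\oplus B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tO}]
Only the exceptional $W$ remain. Let $d=2n$ and $\lambda=(c,\dots,c,\pm c)$. Under $G_{d-1}$ the module $W$ stays irreducible, with $|W|=c(n-1)$. So Proposition \ref{pO} applies with $k=d-1$, and $W\oplus\CC^{d-1}$ is $G_{d-1}$-triangular. The section $W\oplus\CC^d\oplus\CC e_d$ of $W\oplus2\CC^d$ is a tower over it.
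\end{proof}

\section{The case of the group $G_2$}\label{sG2}

We now let $G_2$ denote the exceptional group, acting on the space $S$ of traceless octonions. We recall some standard facts, see \cite{Sp-Veld}. The group acts simply transitively on the orthonormal triples $(i,j,l)$ in $S$ with $l\perp ij$. Fix one such triple. The stabilizer of $i$ is $H=\SL_3$, and its roots are the long roots of $G_2$. The weights of $I=i^\perp=\CC^3\oplus(\CC^3)^\vee$ are the short roots. The stabilizer of the line $\CC i$ is $N(H)=\ZZ/2\ZZ\ltimes H$, and its elements outside $H$ invert the centre of $H$.

\begin{theorem}\label{tG2}
Let $W$ be an irreducible $G_2$-module other than $\CC$, $S$ and $\mathfrak g_2$, for example an R-representation. Then $W$ is $N(H)$-triangular, and hence $W\oplus S$ is $G_2$-triangular.
\end{theorem}

\begin{proof}
The module $2I$ is $N(H)$-triangular, by the frame argument of \cite{Bogo86}. Indeed, send $(v,w)$ to the line of $v$ and the line of the component of $w$ orthogonal to $v$ and $iv$. The group $N(H)$ is transitive on such pairs of anisotropic lines. The stabilizer of $(\CC j,\CC l)$ is $(\ZZ/2\ZZ)^3$, and the fibre is open in $\CC j\oplus\mathrm{span}(j,ij,l)$. It remains to show that $W$ is a tower over $2I$.

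The long roots are weights of $W$, and the short roots have multiplicity at least $2$. This holds for the highest weights $2\omega_1$, $\omega_1+\omega_2$ and $2\omega_2$, where $\omega_1$ belongs to $S$: the multiplicities of the short roots are $2$, $4$ and $3$. Any other highest weight in question is obtained by adding a dominant weight $\nu$ to one of these three. Adding $\nu$ cannot lower a multiplicity, because the Cartan product with a nonzero vector of weight $0$ in $V_\nu$ is injective.

Decompose $W=W_0\oplus W_1\oplus W_2$ under the centre of $H$, where the centre acts trivially on $W_0$, and on $W_1$ as on $\CC^3$. Let $\Gamma\subset N(H)$ be the stabilizer of a general point of $W_0$, and put $\Gamma_0=\Gamma\cap H$. The long roots occur in $W_0$, so $W_0$ has a nontrivial irreducible $H$-summand. By Theorem \ref{tTable}, this summand is $\mathfrak{sl}_3$, or an R-representation, or one of $\Sym^3\CC^3$ and its dual. In the last case both occur, since $N(H)$ exchanges them; then $\Gamma_0$ is finite and so consists of scalars. In every case $\Gamma_0$ lies in a maximal torus of $H$.

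The multiplicities of the short roots now give $\Gamma_0$-embeddings $2\CC^3\to W_1$ and $2(\CC^3)^\vee\to W_2$. If $\Gamma\ne\Gamma_0$, we take for the second the conjugate of the first by an element of $\Gamma\setminus\Gamma_0$. Their sum is a $\Gamma$-embedding $2I\to W_1\oplus W_2$. So the bundle $W\to W_0$ contains $2I$, and Lemma \ref{lNoName} shows that $W$ is a tower over $2I$. The last assertion follows because $W\oplus\CC i$ is a $(G_2,N(H))$-section of $W\oplus S$.
\end{proof}

This completes the proof of Theorem \ref{tMain}.

\end{document}
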